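\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\b}{{\bf b}}
\renewcommand{\a}{{\bf a}}
\newcommand{\g}{{\bf g}}
\newcommand{\m}{{\bf m}}
\newcommand{\x}{{\bf x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Metasurfaces with a discrete target]{Metasurfaces with a discrete target:\\
a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guti\'errez, Huang, M\'erigot and Thibert proved that a flat metasurface can
send the light of a point source to finitely many points in prescribed
amounts, and that their phase is unique up to a constant. We give a
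self-contained proof of about one page. It uses no transport functional, no
compactness argument for the weights and no theorem on almost everywhere
differentiability, and it needs no assumption on the boundary of the lens.
The same argument covers the far field.
\end{abstract}
\maketitle

\section{Introduction}

A metasurface, or metalens, is a very thin patterned layer that steers light
by shifting its phase. In geometric optics it is modeled by a surface
together with a function $\phi$, the \emph{phase discontinuity}, whose
gradient enters Snell's law. Designing the lens means choosing $\phi$.

Suppose that a point source illuminates a plane region $\Omega$, and that
points $Y_1,\dots,Y_N$ on the other side of the plane are to receive energies
$g_1,\dots,g_N$. Guti\'errez, Huang, M\'erigot and Thibert
\cite[Theorem 2.3]{GHMT} showed that this is achieved by a phase
\[
\phi(X)=\min_{1\le i\le N}\{|X|+|X-Y_i|+b_i\},
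\]
with weights $b_i$ that are unique once $b_1$ is chosen. Theorem
\ref{thm:main} below is their result, with the hypothesis
$|\partial\Omega|=0$ removed. The part of $\Omega$ where the $i$th term is
smallest is called the $i$th cell, and our proof consists of three
observations about cells.
\begin{enumerate}
\item If a point of a cell can also send light to a second target point, then
a short segment starting there misses the cell. Such points form a null set.
\item Among the weight vectors for which none of $Y_2,\dots,Y_N$ gets too much
light, the coordinatewise infimum is a solution.
\item Two different solutions would split the illuminated region into two
disjoint closed sets.
\end{enumerate}

We know of three earlier approaches. The proof in \cite{GHMT} checks the
axioms of an abstract scheme of Guti\'errez and Huang \cite{GH}. This takes
Rademacher's theorem and the continuity of the refractor mapping in both the
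point and the phase. Existence is then quoted from \cite[Theorem 2.9]{GH},
where $b_2+\dots+b_N$ is minimized over a compact set, and uniqueness comes
from a study of the interiors and boundaries of the tracing sets.

The second approach, standard in optimal transport, goes back to
\cite{AHA}; see \cite[Section 2]{KMT} and \cite{MT}. One shows by the implicit
function theorem that cells overlap in null sets, and then that the
Kantorovich functional is differentiable and attains its maximum. Uniqueness
requires a further argument, either strict concavity \cite[Section 5]{KMT} or
a uniqueness theorem for Kantorovich potentials
\cite[Proposition 7.18]{S}, \cite{SHM}, \cite{F}.

The third, due to Gei\ss, Klein, Penninger and Rote \cite{GKPR}, is elementary
and is the closest in aim to ours. Under a hypothesis that makes the overlaps
null, they minimize the sum of the squared errors in the masses of the cells.
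They prove uniqueness on path connected open sets by deforming one weight
vector into another in stages. With either of the last two approaches, one
must still show that the rest of the target receives no light.

The proof given here omits most of these steps. Nothing is optimized by a
compactness argument, and the mass of a cell is only shown to be continuous in
its own weight. Neither Rademacher's theorem nor the implicit function theorem
is needed, and no chain of adjacent cells or path in $\Omega$ is constructed.

The tools themselves are old. The gradient computation in (1) is that of
\cite[Section 2.3]{GHMT}, and the argument with disjoint translates is the one
behind Poincar\'e's recurrence theorem. The family of vectors in (2) is the
one used in \cite{GH}, in the tradition of \cite{OP}. Passing to its infimum
is the device of Perron and Tarski \cite{T}, and the monotonicity involved is
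familiar from M-functions and gross substitutes \cite{R,GSV}. The set of
indices used in (3) is taken from \cite[Proposition 2.7]{GHMT}. What we have
not seen elsewhere is the use of translates to settle (1) for all target
points at once, and the way (3) is concluded, by taking some cells from one
solution and the remaining cells from the other.

Section \ref{sec:near} states the theorem and proves it, the proof occupying
Sections \ref{sec:cells}--\ref{sec:unique}. Section \ref{sec:far} treats the
far field. We do not discuss the Newton algorithm of \cite{GHMT}.

\section{Refraction from a point source into a finite near field target}
\label{sec:near}

\subsection{The law of refraction}
The source is at the origin, and the metasurface lies in the plane
$\Pi=\{x_3=\alpha\}$, $\alpha>0$, with refractive index $1$ on both sides. By
the generalized Snell law \cite{GPS}, a ray that reaches $X\in\Pi$ with unit
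direction $\x$ leaves with the upward unit direction $\m$ for which
$\x-\m-\nabla\phi(X)$ is normal to $\Pi$. Thus the phase
\[
c(X,Y)=|X|+|X-Y|
\]
focuses every ray at a given point $Y$ above $\Pi$. This motivates the
definitions below, which are those of \cite{GHMT}.

\subsection{Statement of the problem}
Let $\Omega\subset\Pi$ be compact, and let the target $T$ be a compact subset
of $\{x_3>\alpha\}$. As in \cite{GHMT}, we assume that
\begin{equation}\label{eq:align}
\text{no line through a point of $\Omega$ contains two distinct points of $T$.}
\end{equation}

\begin{definition}[Supports and the refractor mapping]\label{def:support}
Let $\phi:\Omega\to\R$, $Y\in T$ and $s\in\R$. The function $c(\cdot,Y)+s$
\emph{supports} $\phi$ at $X\in\Omega$ if $\phi\le c(\cdot,Y)+s$ on $\Omega$,
with equality at $X$. We write $\mathcal N_\phi(X)$ for the set of $Y\in T$
for which this holds with some $s$, and call $\phi$ \emph{admissible} if
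$\mathcal N_\phi(X)$ is never empty. The \emph{tracing set} of $E\subset T$ is
\[
\mathcal T_\phi(E)=\{X\in\Omega:\mathcal N_\phi(X)\cap E\ne\emptyset\}.
\]
\end{definition}

The incident energy has a density $\rho\ge0$ in $L^1(\Omega)$. We write
$\rho(A)=\int_A\rho\,dX$, and the \emph{support} of $\rho$ is the smallest
closed set of full $\rho$-measure. The words ``null'' and ``almost every''
refer to area in $\Pi$. Given a measure $\mu$ on $T$, the problem is to find
an admissible $\phi$ such that
\begin{equation}\label{eq:problem}
\rho(\mathcal T_\phi(E))=\mu(E)\qquad\text{for every Borel set }E\subset T.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:align}. Let $\mu=\sum_{i=1}^Ng_i\delta_{Y_i}$, where the
$Y_i\in T$ are distinct, $g_i>0$ and $\sum_ig_i=\rho(\Omega)$. For every
$b_1\in\R$ there are $b_2,\dots,b_N$ such that
\[
\phi_\b(X)=\min_{1\le i\le N}\{c(X,Y_i)+b_i\},\qquad \b=(b_1,\dots,b_N),
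\]
is admissible and solves \eqref{eq:problem}. If the support of $\rho$ is
connected, then $b_2,\dots,b_N$ are unique.
\end{theorem}

\begin{remark}[Comparison of hypotheses]
In \cite{GHMT}, $\rho>0$ almost everywhere is a standing assumption, and
$\Omega$ is a connected compact domain, that is, a connected set which is the
closure of a bounded open set. The support of $\rho$ is then $\Omega$, so
Theorem \ref{thm:main} contains \cite[Theorem 2.3]{GHMT}.
\end{remark}

\subsection{Cells and their energies}\label{sec:cells}
Write $c_i=c(\cdot,Y_i)$ and $\g=(g_1,\dots,g_N)$. Define the Laguerre cells
and their energies by
\[
L_i(\b)=\{X\in\Omega:\phi_\b(X)=c_i(X)+b_i\},\qquad G_i(\b)=\rho(L_i(\b)).
\]
The cells are compact and cover $\Omega$. Since $c_i+b_i$ supports $\phi_\b$
at every point of $L_i(\b)$, the phase $\phi_\b$ is admissible.

\begin{lemma}\label{lm:cell}
For all $\b$ and $i$, we have $\mathcal N_{\phi_\b}(X)=\{Y_i\}$ for almost
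every $X\in L_i(\b)$.
\end{lemma}

\begin{proof}
Let $X\in L=L_i(\b)$, and suppose that $\mathcal N_{\phi_\b}(X)$ contains a
point $Y\ne Y_i$. Since $\phi_\b=c_i+b_i$ on $L$, the function
$h=c(\cdot,Y)-c_i$ satisfies $h\ge h(X)$ on $L$. The horizontal gradient of
$h$ at $X$ is not zero. Otherwise the unit vectors from $X$ to $Y$ and to
$Y_i$ would have the same horizontal part and, both pointing upward, would be
equal, contrary to \eqref{eq:align}. So there is a horizontal vector $e\neq0$
with rational coordinates such that $h(X+te)<h(X)$ for $0<t<1$. Hence $X$
lies in
\[
A_e=\{Z\in L: Z+te\notin L\text{ for all }0<t<1\}.
\]
Each of these countably many sets is null,\footnote{$A_e$ is Borel, being $L$
minus the $\sigma$-compact set $L-(0,1)e$. If $Z+se=Z'+te$ with $Z,Z'\in A_e$
and $0<s<t<1$, then $Z'+(t-s)e=Z\in L$, which is impossible.} because its
translates $A_e+te$, $0<t<1$, are pairwise disjoint and stay in a bounded set.
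\end{proof}

By the lemma, distinct cells overlap in a null set, and
$\mathcal T_{\phi_\b}(E)$ differs from $\bigcup_{Y_i\in E}L_i(\b)$ by a null
set. Therefore
\begin{equation}\label{eq:sum}
\sum_iG_i(\b)=\sum_ig_i\qquad\text{for every }\b,
\end{equation}
and $\phi_\b$ solves \eqref{eq:problem} if and only if $G(\b)=\g$. This
settles the case $N=1$, so let $N\ge2$. We have
\[
G_i(\b)=\rho(\{w\ge b_i\}),\qquad\text{where }w=\min_{j\ne i}(c_j+b_j)-c_i.
\]
Every level set $\{w=t\}$ is null, since it consists of points lying in two
cells when $b_i=t$. Thus
\begin{equation}\label{eq:mono}
\text{$G_i$ is continuous in $b_i$, and nondecreasing in $b_j$ for $j\ne i$.}
\end{equation}

\subsection{Existence of the weights}\label{sec:exist}
Let $K$ be the set of vectors $\b$ that have the prescribed first coordinate
and satisfy
\[
G_i(\b)\le g_i\qquad\text{for }2\le i\le N.
\]
Choose $M$ with $|c_i-c_1|<M$ on $\Omega$ for all $i$. Then
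$(b_1,b_1+M,\dots,b_1+M)\in K$, since its cells $L_2,\dots,L_N$ are empty. If
$\b\in K$, then $G_1(\b)\ge g_1>0$ by \eqref{eq:sum}, so $L_1(\b)$ is not
empty, and this forces $b_i>b_1-M$. We may therefore define $\a\in\R^N$ by
\[
a_i=\inf\{b_i:\b\in K\}.
\]
For $\b\in K$ and $i\ge2$, \eqref{eq:mono} gives
\[
G_i(a_1,\dots,a_{i-1},b_i,a_{i+1},\dots,a_N)\le G_i(\b)\le g_i.
\]
Letting $b_i\to a_i$, we find that $\a\in K$. If $G_i(\a)<g_i$ for some
$i\ge2$, then by \eqref{eq:mono} we could lower $a_i$ slightly and remain in
$K$, against the definition of $a_i$. So $G_i(\a)=g_i$ for $i\ge2$, and for
$i=1$ by \eqref{eq:sum}. This proves existence.

\subsection{Uniqueness of the weights}\label{sec:unique}
The following comparison principle, applied in both directions, completes the
proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:comparison}
Suppose that the support $S$ of $\rho$ is connected and that
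$G(\b)=G(\b^*)=\g$. If $b_1\le b_1^*$, then $b_i\le b_i^*$ for all $i$.
\end{proposition}

\begin{proof}
Let $J=\{j:b_j>b_j^*\}$, so that $1\notin J$, and consider the closed sets
\[
A=\bigcup_{j\in J}L_j(\b),\qquad B=\bigcup_{i\notin J}L_i(\b^*).
\]
They are disjoint, because
\begin{align*}
\phi_\b&=c_j+b_j>c_j+b_j^*\ge\phi_{\b^*}&&\text{on }L_j(\b),\ j\in J,\\
\phi_\b&\le c_i+b_i\le c_i+b_i^*=\phi_{\b^*}&&\text{on }L_i(\b^*),\ i\notin J.
\end{align*}
Their energies $\sum_{j\in J}g_j$ and $\sum_{i\notin J}g_i$ add up to
$\rho(\Omega)$, so $S\subset A\cup B$. As $S$ is connected and
$\rho(B)\ge g_1>0$, we get $S\subset B$. Hence $\rho(A)=0$, and $J$ is empty.
\end{proof}

\begin{remark}
Connectedness cannot be omitted. Take $\Omega=[-1,1]^2\times\{\alpha\}$, let
$T$ consist of the two points $(\pm1,0,\alpha+1)$, let $\rho$ be the indicator
function of $\{|x_1|\ge1/2\}$, and put $g_1=g_2=1$. On the two halves of the
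support, $c_1-c_2$ has opposite signs and stays away from zero. So every $b_2$
close to $b_1$ gives a solution.
\end{remark}

\section{Far field targets}\label{sec:far}

In the far field problems of \cite[Section 5]{GHMT}, the target is a set
$\Omega^*$ of unit vectors $\m=(m_1,m_2,m_3)$ with $m_3>0$. The phase that
sends all rays in the direction $\m$ is
\[
\ell(X,\m)=-m_1x_1-m_2x_2\qquad\text{or}\qquad \ell(X,\m)=|X|-\m\cdot X,
\]
for a vertical collimated beam or a point source, respectively. Admissibility
and tracing sets are as in Definition \ref{def:support}, except that the
functions $\ell(\cdot,\m)+s$ now touch $\phi$ from below.

\begin{theorem}
Let $\mu=\sum_{i=1}^Ng_i\delta_{\m_i}$, where the $\m_i\in\Omega^*$ are
distinct, $g_i>0$ and $\sum_ig_i=\rho(\Omega)$. For either choice of $\ell$
and every $b_1\in\R$, there are $b_2,\dots,b_N$ such that
$\phi=\max_i\{\ell(\cdot,\m_i)+b_i\}$ solves \eqref{eq:problem} with
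$T=\Omega^*$. They are unique if the support of $\rho$ is connected.
\end{theorem}

\begin{proof}
Sections \ref{sec:cells}--\ref{sec:unique} use only two properties of $c$:
each $c(\cdot,Y)$ is smooth on $\Pi$, and the horizontal gradient of
$c(\cdot,Y)-c(\cdot,Y')$ does not vanish on $\Omega$ when $Y\ne Y'$. Both hold
for $c=-\ell$, since that gradient is then $(m_1-m_1',m_2-m_2')$, and an upward
unit vector is determined by its horizontal part. Apply those sections to
$-\phi=\min_i\{c(\cdot,\m_i)-b_i\}$.
\end{proof}

\end{document}
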